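\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CDiv}{CDiv}

\begin{document}
\title{A Short Proof of the Intrinsic Characterization of Toric Stacks}
\author{Claude}
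\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proof of Geraschenko and Satriano's criterion for an Artin stack with a dense torus to be toric. The local part of our argument rests on the fact that an affine variety with a dense orbit of a reductive group has only one closed orbit. The global part reads off a fan from the group of Cartier divisors.

As first published, the criterion is false for singular stacks, as Gillam and Molcho discovered. We prove it unchanged for smooth stacks, and in corrected form for stacks with finite quotient singularities. For arbitrary normal stacks we determine exactly what must be added to the original hypotheses: two conditions on Cartier divisors, neither of which is automatic.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Geraschenko and Satriano call a stack \emph{toric} if it has the form $[X/G]$, with $X$ a normal separated toric variety and $G$ a subgroup of its torus $T_X$ \cite{GS1}. The torus $T_X/G$ acts on such a stack with a dense open orbit. Among schemes of finite type with a dense torus that acts, toric varieties are singled out by normality and separatedness \cite[Corollary 3.1.8]{CLS}. The subject of \cite{GS2}, and of this paper, is the corresponding way of recognizing toric stacks.

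Fix an algebraically closed field $k$ of characteristic $0$. Throughout, $\X$ is an Artin stack of finite type over $k$, equipped with an action of a torus $T$ and an equivariant dense open immersion $T\hookrightarrow\X$. We put $\A=[\X/T]$. The hypotheses considered in \cite{GS2} are:
\begin{enumerate}
\item $\X$ is normal;
\item the diagonal of $\X$ is affine;
\item the stabilizer of each geometric point of $\X$ is linearly reductive;
\item $\A$ is covered by the images of representable \'etale maps $[U/G]\to\A$, with $U$ quasi-affine and $G$ an affine algebraic group.
\end{enumerate}
Theorem 6.1 of \cite{GS2} asserts that (1)--(4) hold if and only if $\X$ is toric. \emph{That assertion is false, so we cannot reprove it as printed.} The error was found by Gillam and Molcho \cite[Example 4.3.3 and Corollary 4.3.9]{GM}, and Example \ref{eg:triangle} below is a self-contained counterexample. The erratum \cite{GSe} keeps the theorem for smooth stacks. For singular stacks it passes to \emph{generalized} toric stacks, where $X$ may be one of Tyomkin's toric Deligne--Mumford stacks (Definition \ref{def:generalized}).

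We prove a statement that gives a necessary and sufficient condition for each of these conclusions. Let $D_1,\dots,D_n$ be the prime divisors of $\A$, and for a point $x$ of $\A$ let $I(x)=\{i\mid x\in D_i\}$. Consider two more conditions:
\begin{enumerate}\setcounter{enumi}{4}
\item for any points $x,y$ of $\A$, some Cartier divisor $\sum a_iD_i$ has $a_i>0$ on $I(x)\smallsetminus I(y)$, $a_i=0$ on $I(x)\cap I(y)$, and $a_i<0$ on $I(y)\smallsetminus I(x)$;
\item for any point $x$ of $\A$, every divisor that is Cartier near $x$ agrees near $x$ with a divisor that is Cartier on all of $\A$.
\end{enumerate}

\begin{maintheorem}
Let $\X$ and $T$ be as above.
\begin{itemize}
\item[(a)] $\X$ is a toric stack if and only if \textup{(1)--(6)} hold.
\item[(b)] $\X$ is a generalized toric stack if and only if \textup{(1)--(5)} hold.
\item[(c)] $\X$ has affine diagonal and is covered by $T$-invariant open toric substacks if and only if \textup{(1)--(4)} hold.
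\end{itemize}
\end{maintheorem}

On a smooth stack all divisors are Cartier, so (5) and (6) hold trivially. This gives \cite[Theorem 5.2]{GS2} in full (Theorem \ref{thm:smooth}); its precursors for smooth separated Deligne--Mumford stacks are in \cite{FMN,Iwa}. With finite quotient singularities, every divisor has a Cartier multiple, so (5) still holds. This gives the corrected form of \cite[Theorem 6.1]{GS2} (Corollary \ref{cor:quotient}).\footnote{Our formulation of the corrected theorem follows the summary in \cite{AHR}; we have not checked it against the full text of \cite{GSe}. Part (b) makes no assumption on the singularities, so it does not depend on this formulation.} For separated Deligne--Mumford stacks, a classification and a combinatorial counterpart of (a) were obtained in \cite{GM}.

The proof is simpler than that of \cite{GS2} in three places. First, we show that stabilizers are tori by observing that a smallest orbit next to a fixed point must be a curve. This replaces the Hilbert--Mumford criterion and Serganova's degeneration to a highest weight vector \cite[\S3.3]{GS2}. Second, uniqueness of the closed orbit, applied to a fiber product, shows both that an \'etale slice is an open immersion and that two charts meet in a chart. Zariski's Main Theorem is not needed. Third, one construction produces the fan for smooth and singular stacks alike. It replaces the induction on the number of divisors, the lemmas on Stein morphisms, and all use of canonical stacks and good moduli spaces. We use no result of \cite{GS1,GS2,GSe,GM}, and no structure theorem for stacks.

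\begin{remark}
By \cite[Theorem 1.1]{AHR}, a $k$-point with linearly reductive stabilizer $H$ on a finite type stack with affine diagonal is in the image of an affine \'etale map from some $[\Spec B/H]$. So (4) follows from (2) and (3). Our proofs do not use this much deeper result.
\end{remark}

\subsection*{Conventions}
Stacks are algebraic and of finite type over $k$, and points are $k$-points unless called geometric. A \emph{dense open point} is a dense open substack $o\cong\Spec k$; for instance, $[T/T]\subseteq\A$. Reductive groups need not be connected; in characteristic $0$ they are the linearly reductive groups. The character lattice of a torus $S$ is $\widehat S$, and the torus with cocharacter lattice $L$ is $T_L$. As in \cite{GS2}, an identification of $\X$ with $[X/G]$ is understood to be equivariant, with $T=T_X/G$.

\subsection*{Logical Dependence of Sections}
Section \ref{sec:construction} passes from local charts to a global quotient. Section \ref{sec:local} produces the charts, using the three lemmas of Section \ref{sec:technical}. Sections \ref{sec:smooth} and \ref{sec:main} each combine these two steps, and are independent of one another.

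\subsection*{Acknowledgments}
The plan of dividing by $T$ and then taking a slice in the sense of Luna \cite{Luna} comes from \cite{GS2}, as does the use of closed orbits to see that the slice is affine. Quotient presentations built from invariant divisors go back to Cox \cite{Cox} and, for Cartier divisors, to Kajiwara \cite{Kaj}. The lattice dual to the Cartier divisors appears as a colimit in \cite[\S2]{GS2} and in the unfolding construction of \cite{GM}. The term ``Artin cone'' is from \cite{AW}, and Lemma \ref{lem:rigid} is an elementary case of Olsson's description of maps to such stacks \cite[\S5]{Ols}.

\section{Building Toric Stacks from Cones}\label{sec:construction}

This section leads to Theorem \ref{thm:global}, which decides whether $\X$ is toric once $\A$ is known to be assembled from cones.

\subsection{Artin Cones and Torsors}

Let $\sigma$ be a pointed rational polyhedral cone spanning $N_\sigma\otimes\RR$, for a lattice $N_\sigma$. Let $Z_\sigma$ be its affine toric variety, with torus $H_\sigma$. Every normal affine toric variety with a fixed point arises in this way. We call $\A_\sigma=[Z_\sigma/H_\sigma]$ an \emph{Artin cone}. We need two standard facts \cite[Theorem 3.2.6, Propositions 4.1.2 and 4.2.2]{CLS}.
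\begin{itemize}
\item Points of $\A_\sigma$ correspond to faces $\tau$ of $\sigma$, and the only closed point corresponds to $\sigma$. The smallest open neighborhood of the point $\tau$ is $\A_\tau$, formed with the lattice $N_\sigma\cap\RR\tau$. Its preimage in $Z_\sigma$ is affine.
\item Prime divisors $D_i$ of $\A_\sigma$ correspond to primitive ray generators $v_i$ of $\sigma$. The map $m\mapsto\sum\langle m,v_i\rangle D_i$ identifies $N_\sigma^\vee$ with the group $\CDiv(\A_\sigma)$ of Cartier divisors.
\end{itemize}
In particular, the stack $\A_\sigma$ determines $N_\sigma$ and $\sigma$, and the inclusion of a face is dual to restriction of Cartier divisors.

Now let $\A$ be any normal stack with a dense open point $o$. Then $\CDiv(\A)\subseteq\bigoplus\ZZ D_i$ is a lattice. A torsor $\Y\to\A$ under a torus $S$ is \emph{pointed} if it is given a trivialization over $o$. The characters of $S$ are then rational functions on $\Y$. Their divisors descend to $\A$, giving a homomorphism $\delta\colon\widehat S\to\CDiv(\A)$, which we call the \emph{type} of $\Y$.

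\begin{lemma}\label{lem:torsor}
Each homomorphism $\delta\colon\widehat S\to\CDiv(\A)$ is the type of a pointed $S$-torsor, unique up to unique isomorphism. If $\A=\A_\sigma$, this torsor is $[(Z_\sigma\times S)/H_\sigma]$, where $h\cdot(z,s)=(hz,\phi(h)^{-1}s)$ and $\phi\colon H_\sigma\to S$ is dual to $\delta$.
\end{lemma}
\begin{proof}
For $S=\GG_m$, the first statement is the correspondence between Cartier divisors and line bundles with a nonzero rational section. The general case follows by taking products. The stated torsor over $\A_\sigma$ has type $\delta$, because $\chi\in\widehat S$ pulls back to the rational function $\chi(\phi(z))\chi(s)$ on $Z_\sigma\times S$.
\end{proof}

\begin{lemma}\label{lem:rigid}
A morphism $f\colon\A\to\A_\sigma$ that preserves the open points is determined, up to unique $2$-isomorphism, by $f^*\colon\CDiv(\A_\sigma)\to\CDiv(\A)$.
\end{lemma}
\begin{proof}
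Such an $f$ amounts to a pointed $H_\sigma$-torsor $\Y$ of type $f^*$, together with an equivariant map $\Y\to Z_\sigma$ extending the identity of $H_\sigma$. There is at most one extension, since $\Y$ is reduced and $Z_\sigma$ is separated.
\end{proof}

Thus a gluing of Artin cones along faces is determined by the identifications of those faces and their lattices, and all compatibilities of $2$-isomorphisms are automatic.

\begin{definition}\label{def:generalized}
Let $\Sigma$ be a fan on a lattice $L$. Let $L'$ be a family of finite index sublattices $L'_\sigma\subseteq L\cap\RR\sigma$, for $\sigma\in\Sigma$, such that $L'_\tau=L'_\sigma\cap\RR\tau$ whenever $\tau$ is a face of $\sigma$. Form the Artin cones $\A_\sigma$ with the lattices $L'_\sigma$, and glue them along the $\A_{\sigma\cap\tau}$ to obtain a stack $\A_{\Sigma,L'}$. Restricting linear forms to cones gives a map $L^\vee\to\CDiv(\A_{\Sigma,L'})$. Let $X_{\Sigma,L'}$ be the pointed $T_L$-torsor of this type. A \emph{generalized toric stack} is a quotient $[X_{\Sigma,L'}/G]$ by a subgroup $G\subseteq T_L$, with its action of $T_L/G$.
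\end{definition}

\begin{remark}\label{rmk:tyomkin}
Choose a complement $C$ to $L\cap\RR\sigma$ in $L$. By Lemma \ref{lem:torsor}, the part of $X_{\Sigma,L'}$ over $\A_\sigma$ is the quotient of $Z_\sigma\times T_C$ by the finite kernel of $H_\sigma\times T_C\to T_L$. These are the charts of the stack in \cite[\S4]{Tyo}. If every $L'_\sigma$ is saturated in $L$, the kernels are trivial and $X_{\Sigma,L'}$ is the toric variety $X_\Sigma$. The subgroup $G$ carries the same information as the map $\beta$ in a generalized stacky fan $(\Sigma,\beta,L')$ of \cite{GSe}.
\end{remark}

\subsection{Finding the Fan}

\begin{definition}\label{def:complex}
A stack $\A$ with a dense open point is a \emph{complex of Artin cones} if
\begin{itemize}
\item[(i)] each point $x$ is the closed point of an Artin cone $\A_x$ that is open in $\A$, and
\item[(ii)] for any points $x,y$ there is a point $z$ with $\A_x\cap\A_y=\A_z$.
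\end{itemize}
We then write $\A_x=[Z_x/H_x]$, with cone $\sigma_x$ and lattice $N_x$.
\end{definition}

For example, $\A_{\Sigma,L'}$ is a complex of Artin cones. Any such complex has finitely many points, by quasi-compactness, and $\A_x$ is the smallest open neighborhood of $x$. So $D_i$ meets $\A_x$ exactly when $i\in I(x)$, and $I(x)$ indexes the rays of $\sigma_x$. In (ii), $\sigma_z$ is a face of both $\sigma_x$ and $\sigma_y$. Moreover $I(z)=I(x)\cap I(y)$, since an irreducible set that meets two open sets meets their intersection. Finally, (6) says that each restriction map $\CDiv(\A)\to N_x^\vee$ is surjective.

\begin{theorem}\label{thm:global}
Suppose $\A=[\X/T]$ is a complex of Artin cones. Then $\X$ is a generalized toric stack if and only if \textup{(5)} holds, and a toric stack if and only if \textup{(5)} and \textup{(6)} hold.
\end{theorem}
\begin{proof}
Suppose $\X=[X_{\Sigma,L'}/G]$, so that $\A=\A_{\Sigma,L'}$. Given $\sigma,\tau\in\Sigma$, the separation lemma \cite[Lemma 1.2.13]{CLS} provides $m\in L^\vee$ that is nonnegative on $\sigma$, nonpositive on $\tau$, and vanishes on each of them exactly along $\sigma\cap\tau$. Its divisor is as required in (5). If $\X$ is toric, we may take each $L'_\sigma$ saturated. Then $L^\vee\to(L'_\sigma)^\vee$ is surjective, which gives (6).

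Conversely, assume (5). Let $\delta_0$ be the type of the pointed $T$-torsor $\X\to\A$. Let $G$ be the torus with character lattice $\CDiv(\A)$, and write $G\times T=T_L$. We have a surjection
\[
\delta\colon L^\vee=\CDiv(\A)\oplus\widehat T\longrightarrow\CDiv(\A),\qquad (D,\chi)\longmapsto D+\delta_0(\chi).
\]
Let $\iota_x\colon N_x\to L$ be dual to $L^\vee\to\CDiv(\A)\to N_x^\vee$. These maps are compatible with inclusions of faces. For $x,y,z$ as in (ii), lift the divisor in (5) to a linear form $\ell_{xy}\in L^\vee$. Then $\ell_{xy}\iota_x\geq0$ on $\sigma_x$ and $\ell_{xy}\iota_y\leq0$ on $\sigma_y$, with equality in each case exactly on $\sigma_z$. Hence
\begin{equation}\label{eq:meet}
\iota_x(\sigma_x)\cap\iota_y(\sigma_y)=\iota_z(\sigma_z).
\end{equation}

Each $\iota_x$ is injective. Otherwise it would be constant on a line through an interior point $p$ of $\sigma_x$. As $\sigma_x$ is pointed, this line meets a proper face $\sigma_y$. But $\ell_{xy}\iota_x$ is zero on that face and positive at $p$.

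By injectivity and \eqref{eq:meet}, the cones $\iota_x(\sigma_x)$ are distinct and form a fan $\Sigma$, and the lattices $\iota_x(N_x)$ form a family $L'$ as in Definition \ref{def:generalized}. The stacks $\A$ and $\A_{\Sigma,L'}$ are glued from the same Artin cones along the same faces, so Lemma \ref{lem:rigid} identifies them. Then $X_{\Sigma,L'}$ is the pointed torsor of type $\delta$. Its quotient by $G$ is a pointed $T$-torsor of type $\delta|_{\widehat T}=\delta_0$, so $[X_{\Sigma,L'}/G]\cong\X$ by Lemma \ref{lem:torsor}.

If (6) also holds, the dual of each $\iota_x$ is surjective. Then each $\iota_x(N_x)$ is saturated, and $\X\cong[X_\Sigma/G]$.
\end{proof}

\section{Preliminaries on Group Actions}\label{sec:technical}

Three short lemmas prepare for Theorem \ref{thm:local}. All are standard, and the first and third have counterparts in \cite[\S3]{GS2}.

\begin{lemma}\label{lem:reduce}
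The stack $\X$ satisfies \textup{(1)--(4)} if and only if $\A$, with the trivial torus, does.
\end{lemma}
\begin{proof}
Condition (4) is the same for both, and normality is local in the smooth topology. A stabilizer of $\X$ is the kernel of a homomorphism from the corresponding stabilizer of $\A$ to $T$, so one is reductive exactly when the other is.

Since $\X\to\A$ is affine, $\X$ has affine diagonal if $\A$ does. For the converse, note that the diagonal of $\A$ pulls back along the smooth cover $\X\times\X$ to
\[
a\colon T\times\X\to\X\times\X,\qquad (t,x)\mapsto(tx,x).
\]
The composite of $a$ with the second projection is affine. If $\X$ has affine diagonal, so does that projection, and therefore $a$ is affine.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let a reductive group act with a dense orbit on an affine scheme $W$ of finite type. Then any two nonempty closed invariant subsets of $W$ meet. In particular, $W$ has exactly one closed orbit, and an invariant open subset containing a nonempty closed invariant subset of $W$ is all of $W$.
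\end{lemma}
\begin{proof}
Given disjoint closed invariant subsets, some invariant function is $0$ on one and $1$ on the other \cite[Chapter 1, Corollary 1.2]{GIT}. But an invariant function takes only one value, because there is a dense orbit.
\end{proof}

\begin{lemma}\label{lem:slice}
Let an affine algebraic group $G$ act on a quasi-affine scheme $U$ of finite type, and let $u\in U$ have reductive stabilizer $H$. Then $U$ admits an equivariant immersion into a representation $V$ of $G$, and there is a locally closed $H$-invariant subscheme $Z\subseteq U$ through $u$ such that $[Z/H]\to[U/G]$ is representable and \'etale.
\end{lemma}
\begin{proof}
Choose finitely many functions that immerse $U$ in an affine space. They lie in a finite-dimensional $G$-submodule $V^\vee\subseteq\mathcal O(U)$, which gives the immersion $U\to V$.

Write $V=T_u(Gu)\oplus W$ as a representation of $H$. The map of smooth $G$-schemes $G\times^H(u+W)\to V$ is bijective on tangent spaces at $[1,u]$. Its \'etale locus is open and $G$-invariant, so it equals $G\times^HS$ for an $H$-invariant open neighborhood $S$ of $u$ in $u+W$. Thus $[S/H]\to[V/G]$ is representable and \'etale. Restrict it to $[U/G]$, taking $Z=S\times_VU$.
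\end{proof}

\section{The Local Structure Theorem}\label{sec:local}

We now find the exact meaning of (1)--(4). The existence of the charts in the following theorem is the statement of \cite[Theorem 4.5]{GS2}. Each of the four steps of the proof is an application of Lemma \ref{lem:orbit}.

\begin{theorem}\label{thm:local}
A stack $\A$ with a dense open point $o$ satisfies \textup{(1)--(4)}, for the trivial torus, if and only if it is a complex of Artin cones.
\end{theorem}
\begin{proof}
A complex of Artin cones clearly satisfies (1), (3) and (4). It satisfies (2) because each $Z_x\times_\A Z_y$ is affine: it is an $H_y$-torsor over the preimage of $\A_x\cap\A_y=\A_z$ in $Z_x$. Now assume (1)--(4), and fix a point $x$.

\smallskip
\emph{Step 1: an affine slice.}
Choose $[U/G]\to\A$ as in (4), and $u\in U$ over $x$. A representable \'etale map has open diagonal, so the stabilizer $H$ of $u$ is an open subgroup of $\Aut(x)$. It is therefore closed in $\Aut(x)$ and reductive. Take $Z\subseteq V$ from Lemma \ref{lem:slice}. As $Z$ is smooth over $\A$, it is normal. Replacing it by its component through $u$, we may assume that it is irreducible.

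The map $\Z=[Z/H]\to\A$ is representable and \'etale. Its image is open, so contains $o$. The preimage of $o$ is irreducible and \'etale over $k$, so it is $\Spec k$. In other words, the preimage of $o$ in $Z$ is a dense open orbit isomorphic to $H$. In particular, $H$ is connected. The closure $\overline Z\subseteq V$ is affine with a dense orbit, and $Z$ is an invariant open subset containing the fixed point $u$. By Lemma \ref{lem:orbit}, $Z=\overline Z$ is affine.

\smallskip
\emph{Step 2: $\Z\to\A$ is an open immersion.}
By (2), $R=Z\times_\A Z$ is an affine scheme. It is an $(H\times H)$-torsor over $\Z\times_\A\Z$. The preimage of $o$ in $R$ is a single orbit $H\times H$, and it is dense because $R\to\A$ is smooth, hence open.

The open immersion $\Z\to\Z\times_\A\Z$ pulls back to an invariant open subset $R'=Z\times_\Z Z$ of $R$. The fiber of $R\to Z\times Z$ over the fixed point $(u,u)$ is $\Aut(x)$, and it meets $R'$ in the closed subgroup $H$. So $R'$ contains a nonempty closed invariant subset of $R$, and $R'=R$ by Lemma \ref{lem:orbit}. Thus $\Z\to\A$ is an \'etale monomorphism, that is, an open immersion \cite[Th\'eor\`eme 17.9.1]{EGA}. Consequently the stabilizer $H_w$ of any $w\in Z$ is the full automorphism group of its image in $\A$. In particular, $H_w$ is reductive and $H=\Aut(x)$.

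\smallskip
\emph{Step 3: $\Aut(x)$ is a torus.}
We prove this for all points of $\A$, by induction on $\dim\Aut(x)$. If $Z=\{u\}$, then $H$ is trivial. Otherwise let $O=Hw$ be an orbit of least dimension in $Z\smallsetminus\{u\}$. Its boundary consists of orbits of smaller dimension, and contains $u$ by Lemma \ref{lem:orbit}. Hence $\overline O=O\sqcup\{u\}$.

The orbit $O\cong H/H_w$ is affine, being the quotient of an affine variety by a free action of a reductive group \cite[Chapter 1, Theorem 1.1 and Amplification 1.3]{GIT}. So its preimage in the normalization of $\overline O$ is an affine open subset with finite nonempty complement. This forces $\dim O=1$, since removing finitely many points from a normal affine variety of dimension at least $2$ does not change its ring of functions.

Therefore $\dim H_w=\dim H-1$, and $H_w$ is a torus by induction. A maximal torus of $H$ thus has codimension at most $1$. This codimension is the number of roots of the connected reductive group $H$, and roots come in pairs $\pm\alpha$. So there are no roots, and $H$ is a torus.

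Now $Z$ is a normal affine toric variety with fixed point $u$. Hence $\A_x=\Z$ is an open Artin cone with closed point $x$, which proves (i).

\smallskip
\emph{Step 4: intersections.}
As in Step 2, $Z_x\times_\A Z_y$ is affine with a dense $(H_x\times H_y)$-orbit. The quotient stack is $\A_x\cap\A_y$. By Lemma \ref{lem:orbit}, it has a point $z$ lying in the closure of each of its points. It is therefore the smallest open neighborhood of $z$, namely $\A_z$. This proves (ii).
\end{proof}

\section{Main Theorem: Smooth Case}\label{sec:smooth}

For smooth stacks, the original hypotheses suffice.

\begin{theorem}[{\cite[Theorem 5.2]{GS2}}]\label{thm:smooth}
If $\X$ is smooth, then it is a toric stack if and only if \textup{(2)--(4)} hold.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduce} and Theorem \ref{thm:local}, the conditions say that $\A$ is a complex of Artin cones. This holds when $\X$ is toric. For the converse, note that $\A$ is smooth, so every divisor on it is Cartier. Thus (6) holds, and so does (5), using the divisor
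\begin{equation}\label{eq:divisor}
\sum_{i\in I(x)}D_i-\sum_{i\in I(y)}D_i.
\end{equation}
Now apply Theorem \ref{thm:global}.
\end{proof}

\section{Main Theorem: General Case}\label{sec:main}

Singular stacks require no further argument, except that (5) and (6) become real restrictions.

\begin{theorem}\label{thm:main}
Let $k$ be algebraically closed of characteristic $0$. Let $\X$ be a finite type Artin stack over $k$ with an action of a torus $T$ and an equivariant dense open immersion $T\hookrightarrow\X$.
\begin{itemize}
\item[(a)] $\X$ is a toric stack if and only if \textup{(1)--(6)} hold.
\item[(b)] $\X$ is a generalized toric stack if and only if \textup{(1)--(5)} hold.
\item[(c)] $\X$ has affine diagonal and is covered by $T$-invariant open toric substacks if and only if \textup{(1)--(4)} hold.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduce} and Theorem \ref{thm:local}, conditions (1)--(4) say that $\A$ is a complex of Artin cones. This holds for every generalized toric stack, so (a) and (b) follow from Theorem \ref{thm:global}.

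Under (1)--(4), Lemma \ref{lem:torsor} identifies the preimage of $\A_x$ in $\X$ with the toric stack $[(Z_x\times T)/H_x]$. Conversely, (1), (3) and (4) can be checked on a $T$-invariant open cover. This proves (c).
\end{proof}

We say that $\X$ has \emph{finite quotient singularities} if, locally in the smooth topology, it is a quotient variety of a smooth variety by a finite group.

\begin{corollary}\label{cor:quotient}
If $\X$ has finite quotient singularities, then it is a generalized toric stack if and only if \textup{(2)--(4)} hold.
\end{corollary}
\begin{proof}
A quotient of a smooth variety by a finite group is normal, and each Weil divisor on it has a positive multiple that is Cartier \cite[Proposition 5.15]{KM}. Normality and the Cartier property are local in the smooth topology, and $\A$ is quasi-compact. So (1) holds, and a positive multiple of \eqref{eq:divisor} gives (5).
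\end{proof}

\subsection{Counterexamples}

Two examples show that the three classes in Theorem \ref{thm:main} are distinct. In both, $T$ is trivial and $\X=\A$. Equivariance is then no restriction, since a quotient $[X_{\Sigma,L'}/G]$ with a dense open point must have $G=T_L$.

\begin{example}[Conditions (1)--(5) do not imply (6)]\label{eg:triangle}
Let $L=\frac12\ZZ^3$, and let $\Sigma$ consist of the three cones $\sigma_{ij}=\RR_{\geq0}e_i+\RR_{\geq0}e_j$, for $i<j$, and their faces. Give these cones the lattices
\[
L'_{12}=\ZZ e_1+\ZZ\tfrac{e_1+e_2}{2},\qquad
L'_{23}=\ZZ e_2+\ZZ\tfrac{e_2+e_3}{2},\qquad
L'_{13}=\ZZ e_1+\ZZ e_3.
\]
They are compatible, since they induce $\ZZ e_i$ on the $i$th ray. By Theorem \ref{thm:main}(b), the stack $\A=\A_{\Sigma,L'}$ satisfies (1)--(5).

A divisor $\sum a_iD_i$ on $\A$ is Cartier exactly when $a_1\equiv a_2\equiv a_3\pmod 2$. On the smooth chart $\A_{\sigma_{13}}$, the divisor $D_1$ is Cartier and has $(a_1,a_3)=(1,0)$. It has no Cartier extension to $\A$. So (6) fails, and $\A$ is not toric.

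This refutes \cite[Theorem 6.1]{GS2} as printed, by the kind of obstruction found in \cite{GM}. The step of the original proof that fails here is the extension of linear functionals in \cite[Lemma 2.10]{GS2}.
\end{example}

\begin{example}[Conditions (1)--(4) do not imply (5)]\label{eg:mobius}
We use a M\"obius band of three squares. Cone complexes with too few piecewise linear functions to embed as fans are a known phenomenon (cf.~\cite[\S2]{Pay}), and we claim no novelty for this one.

For $i=0,1,2$, take a copy $\sigma_i$ of the cone in $\ZZ^3$ generated by
\[
(0,0,1),\quad(1,0,1),\quad(1,1,1),\quad(0,1,1),
\]
and label these rays by $i,\ i+1,\ i+4,\ i+3\in\ZZ/6$, in that order. Any two of the cones share exactly two labels, namely $\{1,4\}$, $\{2,5\}$ or $\{0,3\}$, and these span a smooth face of each. No label occurs in all three cones. Glue the $\A_{\sigma_i}$ along these faces, matching labels. The result is a complex of Artin cones, so it satisfies (1)--(4) by Theorem \ref{thm:local}.

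A Cartier divisor $\sum a_jD_j$ has $a_i+a_{i+4}=a_{i+1}+a_{i+3}$ for $i=0,1,2$. Therefore
\[
a_0-a_3=a_1-a_4=a_2-a_5=a_3-a_0,
\]
and $a_0=a_3$. So (5) fails for the points with $I(x)=\{0\}$ and $I(y)=\{3\}$, and the stack is not even a generalized toric stack. In particular, the hypothesis on singularities in Corollary \ref{cor:quotient} cannot be weakened to normality.
\end{example}

\begin{thebibliography}{AHR}

\bibitem[AW]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. \textbf{154} (2018), 595--620.

\bibitem[AHR]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738; arXiv:1504.06467.

\bibitem[Cox]{Cox} D.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric Varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

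\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[FMN]{FMN} B.~Fantechi, E.~Mann, and F.~Nironi, \emph{Smooth toric Deligne--Mumford stacks}, J. Reine Angew. Math. \textbf{648} (2010), 201--244.

\bibitem[GS1]{GS1} A.~Geraschenko and M.~Satriano, \emph{Toric stacks I: The theory of stacky fans}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1033--1071.

\bibitem[GS2]{GS2} A.~Geraschenko and M.~Satriano, \emph{Toric stacks II: Intrinsic characterization of toric stacks}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1073--1094; arXiv:1107.1907.

\bibitem[GSe]{GSe} A.~Geraschenko and M.~Satriano, \emph{Toric stacks II: Intrinsic characterization of toric stacks -- Erratum}, \url{https://math.uwaterloo.ca/~msatrian/papers/Toric-erratum.pdf}.

\bibitem[GM]{GM} W.~D.~Gillam and S.~Molcho, \emph{A theory of stacky fans}, arXiv:1512.07586.

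\bibitem[GIT]{GIT} D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem[Iwa]{Iwa} I.~Iwanari, \emph{The category of toric stacks}, Compos. Math. \textbf{145} (2009), 718--746.

\bibitem[Kaj]{Kaj} T.~Kajiwara, \emph{The functor of a toric variety with enough invariant effective Cartier divisors}, Tohoku Math. J. \textbf{50} (1998), 139--157.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lun]{Luna} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[Ols]{Ols} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 747--791.

\bibitem[Pay]{Pay} S.~Payne, \emph{Toric vector bundles, branched covers of fans, and the resolution property}, J. Algebraic Geom. \textbf{18} (2009), 1--36.

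\bibitem[Tyo]{Tyo} I.~Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. \textbf{353} (2012), 945--995.

\end{thebibliography}

\end{document}
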